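\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[matrix,arrow]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\tile}{\mathrel{\diamond}}
\newcommand{\ol}{\overline}
\renewcommand{\paragraph}[1]{\bigskip\noindent\emph{#1}}

\begin{document}
\title[Dihomotopy via Cantor--Schröder--Bernstein]{Homotopy and Dihomotopy via the Cantor--Schröder--Bernstein Bijection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Goubault and Mimram showed that, in a precubical set with the cube property,
  homotopic directed paths are dihomotopic. We give a short and self-contained
  proof. Prefixing by an edge and prefixing by its reverse are injections, in
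  opposite directions, between sets of dihomotopy classes of paths. The
  Cantor--Schröder--Bernstein construction turns them into a bijection, and these
  bijections commute around every square. The fundamental groupoid therefore
  acts on dihomotopy classes, and the class of a directed path is recovered by
  letting it act on the empty path.
\end{abstract}

\maketitle

The executions of a concurrent program can be modeled as directed paths in a
precubical set, whose squares record which actions commute~\cite{datc}. Two
executions are equivalent, or \emph{dihomotopic}, when they differ by such
commutations. Ordinary \emph{homotopy} also allows one to insert or remove an
edge followed by its reverse, and in general it identifies more executions. The
main theorem of Goubault and Mimram~\cite[Theorem~2.29]{gm} states that
\emph{the two relations agree on directed paths} in precubical sets with the
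cube property, a class which includes the models of their programs with mutexes.
We prove this theorem here, in the same generality, directly from the
definitions.

\paragraph{The argument.}
We look for a homotopy invariant which, on a directed path, returns its
dihomotopy class. An edge $a$ acts on classes of paths by $u\mapsto au$, and this
action respects squares. If it were bijective, we could let the reversed edge
$\ol a$ act by the inverse and we would be done. It is only injective. However,
$u\mapsto\ol au$ is an injection in the opposite direction, and two such
injections determine a bijection: add $a$ or remove $\ol a$, according to the
parity of the longest alternating prefix $\ol aa\ol a\cdots$ of~$u$. This
bijection still respects squares.

The cube property is used once, in a lemma about dihomotopy alone. We never have
to study how the removal of $a\ol a$ interacts with commutations, and so we need
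no reduced forms, confluence argument, disc diagrams or covering spaces.

\paragraph{Related work.}
The proof in~\cite{gm} regards homotopies as $2$-cells subject to eleven
relations, derives three more, and rewrites every $2$-cell to a canonical form by
case analysis. When the precubical set is a non-positively curved cube complex,
the theorem can also be deduced from Sageev's results on geodesics and
hyperplanes~\cite[Section~4]{sageev}, applied to the universal cover. The work is
then in those results, which rest on surgery of disc diagrams, or in the
identification of CAT(0) cube complexes with median graphs~\cite{chepoi}. On the
algebraic side, Dehornoy embeds noetherian gcd-monoids satisfying the $3$-Ore
condition into groups, by proving that a rewriting system is
convergent~\cite[Theorem~A]{multifraction}.

Our ingredients are classical. Separating words by letting them act on a set of
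words is van der Waerden's method~\cite{vdw}. Lemma~\ref{lem:prefix} and its
proof follow the pattern of Garside's cancellation lemma for
braids~\cite{garside}, which underlies the cube condition of~\cite{complete}; see
also~\cite{stark} for concurrent systems. The parity rule is König's proof of the
Cantor--Schröder--Bernstein theorem~\cite{konig}, and a version of that theorem
compatible with pullback squares appears in~\cite[Theorem~3.1]{yoshinaga}. What
we have not seen elsewhere is the use of König's rule in van der Waerden's method,
which makes it unnecessary to single out reduced words and to show that the
action preserves them. None of the cited results is used in our proofs.

\paragraph{Contents of the article.}
Section~\ref{sec:paths} gives the definitions and the hypotheses. The proof
occupies Section~\ref{sec:proof}: we compare prefixes of dihomotopic paths
(Section~\ref{sec:prefix}), construct the action (Section~\ref{sec:action}) and
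deduce Theorem~\ref{thm:main} (Section~\ref{sec:main}). Section~\ref{sec:ext}
extends it to locally geodesic paths.

\section{Paths in precubical sets}
\label{sec:paths}

\subsection{Homotopy and dihomotopy}
Only cubes of dimension at most~$2$ play a role. For our purposes, a precubical
set~$C$ is thus a directed graph together with a set of \emph{squares}, each of
which is bounded by two directed paths $ab$ and $b'a'$ of length two with the
same endpoints. We do not assume that $C$ is finite, nor that the edges or
vertices of a square are distinct.

A \emph{transition} is an edge $a:x\to y$ or a reversed edge $\ol a:y\to x$, and
we set $\ol{\ol a}=a$. A \emph{path} is a sequence of composable transitions,
written from left to right, and a \emph{dipath} is a path without reversed edges.
The empty path at $x$ is denoted~$\varepsilon_x$.

\begin{defi}
  The \textbf{tiles} of $C$ are the relations
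  \[
    ab\tile b'a'
    \qquad\quad
    \ol a\,b'\tile b\,\ol{a'}
    \qquad\quad
    a'\,\ol b\tile\ol{b'}\,a
    \qquad\quad
    \ol b\,\ol a\tile\ol{a'}\,\ol{b'}
  \]
  for every square bounded by $ab$ and $b'a'$, together with those obtained by
  exchanging the two members. A \emph{swap} replaces one member of a tile by the
  other inside a path. \textbf{Dihomotopy}~$\sim$ is the equivalence relation on
  paths generated by swaps. \textbf{Homotopy} is the one generated by swaps and
  by removals of subpaths $a\ol a$, where $a$ is a transition.
\end{defi}

\noindent
Swaps preserve the endpoints, the length and the number of reversed edges of a
path. In particular, a path dihomotopic to a dipath is a dipath.

From now on, $a,b,c,\ldots$ denote arbitrary transitions. The tiles of a square
are the ways of reading it from each of its corners, so that
\begin{equation}
  \label{eq:corner}
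  ab\tile b'a'
  \qquad\text{implies}\qquad
  \ol a\,b'\tile b\,\ol{a'}
  \quad\text{and}\quad
  a'\,\ol b\tile\ol{b'}\,a.
\end{equation}
We call a tile \emph{degenerate} if it has the form $ab\tile ab$ or
$a\ol a\tile b\ol b$. Changing corner as in~\eqref{eq:corner} exchanges these two
forms, and so takes non-degenerate tiles to non-degenerate ones.

\subsection{The cube property}
Throughout the article, $C$ satisfies the following two conditions.
\begin{itemize}
\item[(S)] \emph{At most one square closing.} Each member of a tile determines
  the other one.
\item[(C)] \emph{Cube property.} Given tiles
  \[
    ac_1\tile ca_1,\qquad a_1b_2\tile b_1a_2,\qquad cb_1\tile bc_2,
  \]
  there are transitions $a',b',c_3$ and tiles
  \[
    c_1b_2\tile b'c_3,\qquad ab'\tile ba',\qquad a'c_3\tile c_2a_2.
  \]
\end{itemize}
Graphically, (C) completes three faces of a cube with the three opposite ones:
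\[
  \vcenter{\xymatrix@R=4ex@C=6ex{
    &\cdot&\\
    \cdot\ar[ur]^{b_2}&&\cdot\ar[ul]_{a_2}\\
    \cdot\ar[u]^{c_1}&\cdot\ar[ul]|{a_1}\ar[ur]|{b_1}&\cdot\ar[u]_{c_2}\\
    &\cdot\ar[ul]^{a}\ar[u]|{c}\ar[ur]_{b}&
  }}
  \qquad\Longrightarrow\qquad
  \vcenter{\xymatrix@R=4ex@C=6ex{
    &\cdot&\\
    \cdot\ar[ur]^{b_2}&\cdot\ar[u]|{c_3}&\cdot\ar[ul]_{a_2}\\
    \cdot\ar[u]^{c_1}\ar[ur]|{b'}&&\cdot\ar[u]_{c_2}\ar[ul]|{a'}\\
    &\cdot\ar[ul]^{a}\ar[ur]_{b}&
  }}
\]
These are the first two hypotheses of~\cite[Section~2.2.1]{gm}, in the form in
which they are used there (Remark~2.11 and the proof of Lemma~2.19). We do not
need to assume the third one.

\begin{rem}
  In~\cite{gm} the two conditions are introduced as lifting properties,
  understood up to permutation of the axes of a cube (Remark~1.26 there). This
  convention is necessary. Take the hollow cube without the face
  $0{-}0$~\cite[Example~2.6]{gm}: the two dipaths around the hole are homotopic
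  and not dihomotopic. Exchange the two axes of the opposite face $0{+}0$, which
  does not change the tiles. Wherever three squares meet, they now order the
  three axes cyclically. No standard half cube maps to the result with its axes
  in order, so an order-sensitive cube property would hold vacuously.
\end{rem}

\begin{lem}
  \label{lem:tile}
  A tile $ab\tile b'a'$ is determined by its first transitions $a$ and $b'$. If
  $a=b'$ then $b=a'$, so that the tile is degenerate.
\end{lem}
\begin{proof}
  For the first claim, apply (S) to $\ol a\,b'\tile b\,\ol{a'}$. If $a=b'$, the
  tiles $ab\tile b'a'$ and $b'a'\tile ab$ have the same first transitions, hence
  $b=a'$.
\end{proof}

\section{Homotopic dipaths are dihomotopic}
\label{sec:proof}

\subsection{Prefixes of dihomotopic paths}
\label{sec:prefix}
We first describe how two dihomotopic paths can begin.

\begin{lem}
  \label{lem:prefix}
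  If $au\sim bv$, for transitions $a,b$ and paths $u,v$, then
  \begin{enumerate}
  \item[(i)] $a=b$ and $u\sim v$, or
  \item[(ii)] $u\sim b't$ and $v\sim a't$ for some tile $ab'\tile ba'$ and some
    path~$t$.
  \end{enumerate}
\end{lem}
\begin{proof}
  We use induction on the length of~$u$. Equal paths satisfy~(i). Paths which
  differ by one swap satisfy (ii) if the swap involves their first transitions,
  and (i) otherwise. It thus suffices to show that if the conclusion holds for
  $au\sim cw$ and for $cw\sim bv$, then it holds for $au\sim bv$.

  This is immediate if one of the two pairs satisfies~(i). Otherwise, there are
  tiles $ac_1\tile ca_1$ and $cb_1\tile bc_2$ and paths $r,s$ with
  \[
    u\sim c_1r,\qquad a_1r\sim w\sim b_1s,\qquad v\sim c_2s.
  \]
  Since $r$ is shorter than $u$, the induction hypothesis applies to
  $a_1r\sim b_1s$. If it gives $a_1=b_1$ and $r\sim s$, then $ac_1=bc_2$ by~(S),
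  and (i) holds. If it gives a tile $a_1b_2\tile b_1a_2$ with $r\sim b_2t$ and
  $s\sim a_2t$, then (C) provides a tile $ab'\tile ba'$ and a transition $c_3$
  with
  \[
    u\sim c_1b_2t\sim b'c_3t
    \qquad\text{and}\qquad
    v\sim c_2a_2t\sim a'c_3t,
  \]
  and (ii) holds.
\end{proof}

\noindent
We write $P_x$ for the set of dihomotopy classes of all paths, directed or not,
starting at~$x$. A transition $a:x\to y$ induces a map $u\mapsto au$ from $P_y$
to $P_x$. \emph{This map is injective}: when $a=b$, case (ii) above forces
$b'=a'$ by Lemma~\ref{lem:tile}, so that $u\sim v$ in both cases.

\subsection{An action of transitions on dihomotopy classes}
\label{sec:action}
In this section $s,t,u,v$ denote classes, and equalities are between classes.

\begin{defi}
  Let $a:x\to y$ be a transition and $u\in P_y$. The \textbf{depth}
  $\delta_a(u)$ is defined, by induction on the length of~$u$, as
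  \[
    \delta_a(u)=
    \begin{cases}
      \delta_{\ol a}(t)+1&\text{if $u=\ol at$,}\\
      0&\text{if $u$ is not of this form.}
    \end{cases}
  \]
  The \textbf{action} of $a$ on $u$ is the element of $P_x$ given by
  \[
    a*u=
    \begin{cases}
      au&\text{if $\delta_a(u)$ is even,}\\
      t&\text{if $\delta_a(u)$ is odd and $u=\ol at$.}
    \end{cases}
  \]
  In both formulas $t$ is unique, by injectivity.
\end{defi}

\begin{exa}
  Let $C$ be a single edge $a:x\to y$. The actions of $a$ and $\ol a$ exchange
  $\varepsilon_y$ with~$a$, exchange $\ol aa$ with $a\ol aa$, and so on. The more
  obvious rule ``remove $\ol a$ whenever possible'' is not injective, since it
  sends both $\varepsilon_y$ and $\ol aa$ to~$a$.
\end{exa}

\begin{lem}
  \label{lem:inverse}
  For every transition $a:x\to y$ and $u\in P_y$, we have $\ol a*(a*u)=u$.
\end{lem}
\begin{proof}
  If $\delta_a(u)$ is even, then $a*u=au$ and $\delta_{\ol a}(au)$ is odd, so
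  $\ol a*(au)=u$. If it is odd, then $u=\ol at$ with $t=a*u$ and
  $\delta_{\ol a}(t)$ even, so $\ol a*t=u$.
\end{proof}

\noindent
Next, depth is unchanged when we move across a square.

\begin{lem}
  \label{lem:depth}
  For every non-degenerate tile $ab\tile b'a':x\to z$ and $u\in P_z$, we have
  $\delta_a(bu)=\delta_{a'}(u)$.
\end{lem}
\begin{proof}
  We use induction on the length of $u$, for all tiles at once. Consider the
  non-degenerate tile $\ol a\,b'\tile b\,\ol{a'}$. If $u=\ol{a'}t$, then
  $bu=\ol ab't$, and the induction hypothesis for this tile gives
  \[
    \delta_a(bu)=\delta_{\ol a}(b't)+1=\delta_{\ol{a'}}(t)+1=\delta_{a'}(u).
  \]
  Conversely, suppose that $bu=\ol as$. By Lemma~\ref{lem:tile}, we have
  $\ol a\neq b$, and our tile is the only one with first transitions $\ol a$
  and~$b$. Lemma~\ref{lem:prefix} then shows that $u$ has the form $\ol{a'}t$.
  Hence, if $u$ is not of this form, both depths are~$0$.
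\end{proof}

\begin{prop}
  \label{prop:square}
  For every tile $ab\tile b'a':x\to z$ and $u\in P_z$, we have
  \[
    a*(b*u)=b'*(a'*u).
  \]
\end{prop}
\begin{proof}
  For a degenerate tile, the two sides are identical, or are both equal to $u$ by
  Lemma~\ref{lem:inverse}. For non-degenerate tiles, we use induction on the
  length of~$u$.

  If $\delta_b(u)$ and $\delta_{a'}(u)$ are even, then so are $\delta_{b'}(a'u)$
  and $\delta_a(bu)$ by Lemma~\ref{lem:depth}. The two sides are then $abu$ and
  $b'a'u$, which are equal.

  Otherwise, by symmetry, we may suppose that $\delta_b(u)$ is odd. Then $v=b*u$
  is shorter than~$u$, and $u=\ol b*v$. The induction hypothesis for $v$ and the
  tile $a'\,\ol b\tile\ol{b'}\,a$ gives $a'*u=\ol{b'}*(a*v)$. Acting by $b'$ yields
  $b'*(a'*u)=a*v$, as required.
\end{proof}

\subsection{Recovering a dipath from its action}
\label{sec:main}
To a path $p=a_1\cdots a_n$ ending at $y$, we associate the class
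\[
  \nu(p)=a_1*\bigl(a_2*\cdots(a_n*\varepsilon_y)\cdots\bigr).
\]
It is unchanged by removals of $a\ol a$ (Lemma~\ref{lem:inverse}) and by swaps
(Proposition~\ref{prop:square}), so it only depends on the homotopy class of~$p$.

\begin{thm}
  \label{thm:main}
  In a precubical set satisfying \textup{(S)} and \textup{(C)}, homotopy and
  dihomotopy agree on dipaths.
\end{thm}
\begin{proof}
  Dihomotopic paths are homotopic by definition. For the converse, it suffices to
  show that $\nu(p)$ is the dihomotopy class $[p]$ whenever $p$ is a dipath. This
  holds for empty paths. If $p=aq$, then $\nu(q)=[q]$ by induction. This class
  contains only dipaths, so none of its elements begins with~$\ol a$. Hence
  $\delta_a([q])=0$ and $\nu(p)=a*[q]=[p]$.
\end{proof}

\begin{rem}
  Equivalently, the canonical functor from the fundamental category of~$C$
  (dipaths up to dihomotopy) to its fundamental groupoid (paths up to homotopy)
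  is faithful. The restatement in~\cite[Theorem~2.30]{gm} says ``full and
  faithful'', but only faithfulness can be meant: when $C$ is a single edge~$a$,
  the morphism $\ol a$ is not in the image.
\end{rem}

\section{Extension to locally geodesic paths}
\label{sec:ext}
Following~\cite[Definition~2.7]{gm}, call a path \emph{locally geodesic} if no
path dihomotopic to it contains a subpath $a\ol a$, and \emph{geodesic} if it has
minimal length in its homotopy class. Dipaths are locally geodesic, and the
same invariant handles this larger class. For CAT(0) cube complexes, the
statement below goes back to Sageev~\cite{sageev}.

\begin{prop}
  Under \textup{(S)} and \textup{(C)}, homotopic locally geodesic paths are
  dihomotopic, and every locally geodesic path is geodesic.
\end{prop}
\begin{proof}
  If $p=aq$ is locally geodesic, then so is $q$, and no element of $[q]$ begins
  with~$\ol a$. The induction of Theorem~\ref{thm:main} thus gives $\nu(p)=[p]$,
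  which proves the first claim. The action of a transition changes length by one,
  so any path $p'$ is at least as long as $\nu(p')$. When $p'$ is homotopic
  to~$p$, this class is $[p]$, which proves the second claim.
\end{proof}

\section{Conclusion}
The coincidence of homotopy and dihomotopy comes down to a lemma on prefixes and
a parity rule. The argument compares paths, and does not address the finer
questions raised in~\cite[Section~2.3]{gm} about relations between homotopies. It
would be interesting to know whether an action of the same kind can answer them.

\end{document}
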